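\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\hP}{\overline{\Pi}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title{A Sandpile Proof of the Localization of Electrical Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, elementary proof that the entrywise absolute value of the transfer impedance matrix of a weighted $n$-vertex graph has spectral norm at most $2\ln n$. Schild, Rao, and Srivastava proved a bound of $O(\log^2 n)$ using Schur complements, and Gurel-Gurevich, Nachmias, and Sachdeva obtained $2\ln n$ using heat kernels and entropy. Our proof uses one linear program, the divisible sandpile on pairs of vertices, to approximate the matrix by a sparse one. It also shows that in a graph with $m$ edges, at most $4m/\varepsilon$ entries have absolute value $\varepsilon$ or more.
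\end{abstract}

\section{Introduction}

An electrical flow minimizes an $\ell_2$ norm, but an algorithm that routes along it pays for its $\ell_1$ norm, which is the average distance the current travels. Schild, Rao, and Srivastava \cite{SRS18} showed that this distance is polylogarithmic when the terminals are the ends of a random edge. They derived this from a matrix inequality known as the localization theorem. The theorem has since been used for random spanning trees, sparsification, and routing, and Gurel-Gurevich, Nachmias, and Sachdeva \cite{GGNS26} recently gave a shorter proof with a bound of the optimal order.

Let $G=(V,E,c)$ be a weighted graph with $n$ vertices and $m$ edges, parallel edges allowed. Let $B$ be its $m\times n$ signed incidence matrix, let $C=\diag(c)$, and put
$$A=C^{1/2}B,\qquad L=A^TA,\qquad \Pi=AL^+A^T.$$
Then $L$ is the Laplacian, and the \emph{transfer impedance matrix} $\Pi$ is the orthogonal projection onto the column space of $A$. When $G$ is unweighted, column $e$ of $\Pi$ is the unit electrical flow between the ends of $e$. The localization theorem bounds the spectral norm of the matrix $\hP$ with entries $|\Pi_{ef}|$. We reach it by way of a different question:
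\begin{quote}
How well can $\Pi$ be approximated in Frobenius norm if $L^+$ is replaced by a sparse matrix?
\end{quote}

\subsection{Three Examples}

These examples are for orientation and are not used in the proof. The first shows that being a projection is not enough.

\begin{example}[Hadamard Matrices]
If $H$ is a symmetric Hadamard matrix of order $m$, then $\frac12(I+H/\sqrt m)$ is an orthogonal projection. Its off-diagonal entries are all $\pm 1/(2\sqrt m)$, so its entrywise absolute value has norm $\Omega(\sqrt m)$.
\end{example}

In a graph, a sparse substitute for $L^+$ may lose nothing at all.

\begin{example}[The Complete Graph]\label{ex:complete}
For the unweighted $K_n$, no entry of $L^+$ is zero, and yet $\Pi=A(I/n)A^T$. Each row of $\Pi$ has $2n-3$ nonzero entries, all of absolute value at least $1/n$.
\end{example}

More often there is a tradeoff, as the following informal calculation suggests.

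\begin{example}[The Grid]\label{ex:grid}
On the square torus with $n$ vertices, $|\Pi_{ef}|$ is typically of order $r^{-2}$ for edges at distance $r$. There are about $r$ edges at that distance, so the row sums of $\hP$ are of order $\log n$. Keeping only the entries with $r\le\sqrt{n/\lambda}$ retains about a $1/\lambda$ fraction of the matrix. The squares of the discarded entries add up to about $n\sum_{r>\sqrt{n/\lambda}}r^{-3}\approx\lambda$.
\end{example}

We will see that every weighted graph admits the tradeoff of the grid: density $O(1/\lambda)$ at squared error $\lambda$.

\subsection{Our Results}

We give a new proof of the main theorem of \cite[Theorem 1.5]{SRS18}, in the stronger form due to \cite{GGNS26}.

\begin{theorem}\label{thm:main}
Every weighted graph on $n$ vertices satisfies $\|\hP\|\le 2\ln n$.
\end{theorem}

Loops and edges of weight zero contribute only zero rows and columns to $\Pi$, and $\Pi$ is block diagonal over connected components. So from now on $G$ is connected and loopless, its weights are positive, and $n\ge2$.

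Theorem \ref{thm:main} follows by integrating an inequality in which $n$ does not appear, and which we believe is new.

\begin{theorem}\label{thm:trunc}
For every unit vector $w\in\R^E$ with positive entries and every $t\ge 1/2$,
$$\sum_{e,f\in E}\min\bigl(|\Pi_{ef}|,\;t\,w_ew_f\bigr)^2\le 4t-1.$$
\end{theorem}

Taking $w=\one/\sqrt m$ and $t=\varepsilon m$ shows that at most $4m/\varepsilon$ entries of $\Pi$ have absolute value $\varepsilon$ or more. (For $\varepsilon<1/(2m)$ this is trivial.) By Example \ref{ex:complete}, the constant $4$ in this count cannot be lowered below $2$.

\subsection{Applications to Oblivious Routing}

The consequences drawn in \cite{SRS18} follow in the same way as there. In an unweighted graph, the unit electrical flow across a uniformly random edge has expected $\ell_1$ norm $\one^T\hP\one/m\le2\ln n$. If the graph is edge-transitive, then every column sum of $\hP$ obeys this bound. The largest column sum is the competitive ratio of electrical routing \cite{LN09,KM11}, which is therefore at most $2\ln n$. For a use of Theorem \ref{thm:main} in routing on arbitrary graphs, see \cite{GHRS26}.

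\subsection{Techniques}

The proof in \cite{SRS18} eliminates the vertices in a greedy order and bounds the cost of each step by a dyadic analysis of hitting probabilities. The proof in \cite{GGNS26}, the simplest earlier one we know, writes $\Pi$ as a time integral involving the heat kernel of a continuous-time random walk. It splits the kernel using the semigroup property, bounds each half by a Fisher information using the logarithmic mean, and integrates with the entropy dissipation identity. That argument also gives a refined bound in terms of the entropy of the test vector, which we do not reprove.

Our proof needs no recursion, random walk, spectral decomposition, or entropy. We place a unit mass on the diagonal of $V\times V$ and let it spread until its density is at most $\lambda$ everywhere. Let $U$ be the potential that drives this motion. It vanishes wherever the final density is below $\lambda$, so its support has measure at most $1/\lambda$. Expanding a square shows that $\|\Pi-AUA^T\|_F^2$ is at most the mean square of the final density, and hence at most $\lambda$. This is the tradeoff of Example \ref{ex:grid}. A union bound turns it into Theorem \ref{thm:trunc}, and the logarithm comes from $\int dt/t$.

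Several ingredients are borrowed. The spreading rule is the \emph{divisible sandpile} of Levine and Peres \cite{LP09,LP10}, a discrete form of the classical obstacle problem, or partial balayage. Using it to split a function into a part with small support and a part with small $\ell_2$ norm is the method by which Ouyang, Spector, and Stockdale \cite{OSS26} proved a dimension-free weak-type bound for the Riesz transform. Wang \cite{Wan26} carried that method over to Riesz transforms on graphs. Our $\ell_2$ estimate is a discrete version of the familiar inequality $\|\partial_x\partial_yu\|_2\le\frac12\|\Delta u\|_2$. The reduction to nonnegative test vectors appears in \cite{SRS18}, and the vertex measure attached to a test vector is taken from \cite{GGNS26}. The new step is to run the sandpile on $V\times V$, where $\Pi$ becomes a mixed second difference of the single function $(x,y)\mapsto L^+_{xy}$.

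\section{Sandpiles and Traces}

We need two elementary statements. The first is the standard existence result for the divisible sandpile, and we include its proof.

\begin{lemma}\label{lem:sand}
Let $\cL$ be the Laplacian of a finite connected weighted graph, let $\sigma$ and $\pi$ be probability vectors on its vertices, and let $\lambda\ge1$. Then there is a vector $u$ such that $\nu=\sigma-\cL u$ is a probability vector, $\nu\le\lambda\pi$ entrywise, and $\pi(\supp u)\le1/\lambda$.
\end{lemma}

\begin{proof}
Let $u$ minimize $\sum_zu_z$ subject to $u\ge0$ and $\sigma-\cL u\le\lambda\pi$. This linear program is feasible: by connectivity $\cL u=\sigma-\pi$ has a solution, and adding a constant makes it nonnegative.

If $u_z>0$, then $\nu_z=\lambda\pi_z$. Otherwise we could decrease $u_z$ slightly, since doing so increases no coordinate of $\nu$ except $\nu_z$. If $u_z=0$, then $(\cL u)_z\le0$, so $\nu_z\ge\sigma_z$. In both cases $\nu_z\ge0$. The entries of $\cL u$ sum to zero, so $\nu$ is a probability vector, and $\lambda\,\pi(\supp u)=\nu(\supp u)\le1$.
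\end{proof}

The second computes the error made in replacing $L^+$ by another matrix. We write $\langle X,Y\rangle=\tr(X^TY)=\sum_{x,y}X_{xy}Y_{xy}$ and $\|X\|_F^2=\langle X,X\rangle$. Since $\Pi$ is an orthogonal projection of rank $n-1$, we have $\|\Pi\|_F^2=n-1$.

\begin{fact}\label{fact:trace}
For every $U\in\R^{V\times V}$,
$$\|\Pi-AUA^T\|_F^2=\langle I-LU,\;I-UL\rangle-1.$$
\end{fact}

\begin{proof}
Since $\Pi A=A$ and $A^TA=L$, both sides expand to $n-1-2\tr(LU)+\tr(U^TLUL)$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

We begin with the integration.

\begin{proof}[Proof of Theorem \ref{thm:main} given Theorem \ref{thm:trunc}]
The matrix $\hP$ is symmetric and nonnegative, so its norm is the supremum of $w^T\hP w$ over unit vectors $w$ with positive entries. Fix such a $w$, and for $t>0$ let $S(t)$ be the sum in Theorem \ref{thm:trunc}. Trivially $S(t)\le t^2$ and $S(t)\le\|\Pi\|_F^2=n-1$. For $a\ge0$ and $b>0$, splitting the range at $t=a/b$ gives $\int_0^\infty\min(a,tb)^2\,t^{-2}\,dt=2ab$. Therefore
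\begin{align*}
2\,w^T\hP w=\int_0^\infty\frac{S(t)}{t^2}\,dt
&\le\int_0^2dt+\int_2^n\frac{4t-1}{t^2}\,dt+\int_n^\infty\frac{n-1}{t^2}\,dt\\
&=4\ln\frac n2+\frac52\;<\;4\ln n.\qedhere
\end{align*}
\end{proof}

Theorem \ref{thm:trunc} rests on the following answer to our opening question.

\begin{proposition}\label{prop:sparse}
For every positive probability vector $\mu$ on $V$ and every $\lambda\ge1$, there is a matrix $U\in\R^{V\times V}$ with
$$\sum_{(x,y)\in\supp U}\mu_x\mu_y\le\frac1\lambda\qquad\text{and}\qquad\|\Pi-AUA^T\|_F^2\le\lambda-1.$$
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:trunc} given Proposition \ref{prop:sparse}]
Apply the proposition with $\mu_x=\frac12\sum_{e\ni x}w_e^2$ and $\lambda=2t$. Let $F$ be the set of pairs $(e,f)$ such that $U_{xy}\ne0$ for some endpoints $x\in e$ and $y\in f$. By a union bound, the pairs in $F$ contribute at most
$$t^2\sum_{(e,f)\in F}w_e^2w_f^2\le t^2\sum_{(x,y)\in\supp U}(2\mu_x)(2\mu_y)\le\frac{4t^2}{\lambda}=2t.$$
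The matrix $AUA^T$ vanishes outside $F$, so the remaining pairs contribute at most
\[\sum_{(e,f)\notin F}\Pi_{ef}^2\le\|\Pi-AUA^T\|_F^2\le2t-1.\qedhere\]
\end{proof}

It remains to construct $U$.

\begin{proof}[Proof of Proposition \ref{prop:sparse}]
Let $M=\diag(\mu)$, regard matrices as vectors indexed by $V\times V$, and define $\cL U=\frac12(LUM+MUL)$. Writing $c_{xx'}$ for the total weight between $x$ and $x'$, we have
$$(\cL U)_{xy}=\sum_{x'}\frac{c_{xx'}\mu_y}{2}\,(U_{xy}-U_{x'y})+\sum_{y'}\frac{\mu_xc_{yy'}}{2}\,(U_{xy}-U_{xy'}).$$
So $\cL$ is a weighted Laplacian on the Cartesian product of $G$ with itself, which is connected. Let $U$ and $\nu$ be given by Lemma \ref{lem:sand} with $\sigma=M$ and $\pi=\mu\mu^T$. The bound on $\supp U$ is part of that lemma.

To bound the error, put $X=I-LU$ and $Y=I-UL$, so that $\nu=M-\cL U=\frac12(XM+MY)$. Since $ab\le\bigl(\frac{a+b}2\bigr)^2$ for all real $a,b$, and $0\le\nu_{xy}\le\lambda\mu_x\mu_y$,
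$$X_{xy}Y_{xy}=\frac{(XM)_{xy}\,(MY)_{xy}}{\mu_x\mu_y}\le\frac{\nu_{xy}^2}{\mu_x\mu_y}\le\lambda\,\nu_{xy}.$$
Summing over $x$ and $y$ gives $\langle X,Y\rangle\le\lambda$, and Fact \ref{fact:trace} completes the proof.
\end{proof}

\end{document}
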